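\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\erf}{erf}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Cutoff profile for non-intersecting walks on the circle]{Cutoff profile for non-intersecting random walks on the circle at all densities and for all jump laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $k$ particles on a circle with $n$ sites, a random number of which jump at each step, conditioned never to intersect. Ben-Hamou and Tarrago proved cutoff for these chains under four assumptions on the density and on the jump law. We remove all four. As soon as $\min(k,n-k)\to\infty$, the total variation distance to equilibrium is asymptotic, uniformly in time and in the jump law, to an explicit distance between two laws on $\Z_n\times\mathbb C$. This yields a necessary and sufficient condition for cutoff and, in the setting of Ben-Hamou and Tarrago, an error function profile. The result extends to the kernels attached to general Schur functions, under a weak restriction on the size of a step. We also characterize cutoff when $\min(k,n-k)$ is fixed.
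\end{abstract}
\maketitle

\section{Introduction}

The chains studied here go back to K\"onig, O'Connell and Roch \cite{KOR}. They are discrete versions of the unitary Dyson Brownian motion, and they belong to a commutative family of Markov kernels indexed by Schur functions \cite{GLT}. Ben-Hamou and Tarrago \cite{BT} proved cutoff for the kernels coming from elementary symmetric functions, at densities bounded away from $0$ and $1$ and for concentrated, aperiodic jump laws. We show that the distance to equilibrium is governed by two observables: the sum of the positions modulo $n$, and the first Fourier mode of the configuration. For the chains of \cite{BT}, this only requires the numbers of particles and of holes to diverge.

\subsection{Notations and statement of the results}
Let $B_{k,n}$ be the set of $k$-subsets $I=\{I(1)>\dots>I(k)\}$ of $\Z_n=\{0,\dots,n-1\}$, and let $I_0=\{k-1,\dots,0\}$. Set
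\[
N=\min(k,n-k),\qquad \omega=e^{2i\pi/n},\qquad \kappa=\frac{\pi k}n,\qquad [j]=\frac{\sin(\pi j/n)}{\sin(\pi/n)},
\]
so that $2N/\pi\le[k]\le N$. For $I\in B_{k,n}$, put
\[
\xi(I)=\big(\omega^{I(a)-\frac{k-1}2}\big)_{a\le k},\qquad T_m(I)=\sum_{x\in\xi(I)}x^m,\qquad \Sigma(I)=\sum_a\big(I(a)-I_0(a)\big)\bmod n .
\]
Let $\chi_J(I)$ be the value at $\xi(I)$ of the Schur polynomial of the partition $J-I_0$, and let $d(J)=\chi_J(I_0)>0$. As functions on $B_{k,n}$,
\begin{equation}\label{eq:product}
\chi_K\chi_I=\sum_Jc_{KI}^J\,\chi_J\qquad\text{with }c_{KI}^J\ge0 .
\end{equation}
Indeed, the $c_{KI}^J$ are the structure constants of the quantum cohomology of the Grassmannian at $q=1$, see \cite{Be,Ri,GLT}. Hence
\[
Q^K(I,J)=\frac{c_{KI}^J\,d(J)}{d(K)\,d(I)}
\]
is a Markov kernel. It preserves $\mu(I)=n^{-k}|V(\xi(I))|^2$, where $V$ is the Vandermonde determinant. Given a probability measure $p$ on $B_{k,n}$, we study
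\[
P=\sum_Kp_KQ^K,\qquad \cD(t)=\max_Id_{TV}\big(P^t(I,\cdot),\mu\big),\qquad t_\eps=\inf\{t:\cD(t)\le\eps\}.
\]
There is cutoff if $t_\eps\sim t_{1-\eps}$ for all $\eps\in(0,1)$.

If $K$ is obtained from $I_0$ by moving $|\ell|$ particles by one site, anti-clockwise for $\ell\ge0$ and clockwise for $\ell\le0$, then $Q^K$ is the kernel $Q^{(\ell)}$ of \cite{BT}. We call $P$ \emph{elementary} if $p$ is supported on such $K$. We then write $X$ for the random value of $\ell$, and $\Phi_p$ for its Fourier transform. The main theorem of \cite{BT} concerns elementary kernels satisfying, for fixed positive constants,
\begin{itemize}
\item[(A1)] $\eta_0\le k/n\le1-\eta_0$;
\item[(A2)] $\delta\le\E|X|\le(1-\delta)k$;
\item[(A3)] $|X|-\E|X|$ is sub-Gaussian with parameter $K_g\sqrt{\E|X|}$;
\item[(A4)] $|\Phi_p(\theta)|\le1-K_a\min(\E|X|\theta^2,1)$ on $[-\pi,\pi]$.
\end{itemize}

Let $\lambda_K=T_1(K)/[k]$, which is the eigenvalue of $Q^K$ on $T_1$. For independent $K,K_1,K_2,\dots$ with law $p$, set
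\[
S_t=\sum_{i\le t}\Sigma(K_i)\in\Z_n,\qquad Z_t=[k]\prod_{i\le t}\lambda_{K_i}\in\mathbb C .
\]
Let $U$ be uniform on $\Z_n$ and let $G$ be a standard complex Gaussian variable ($\E|G|^2=1$), independent of each other and of the steps.

\begin{theorem}\label{thm:main}
There exist $\alpha>0$ and a sequence $\delta_N\to0$ such that, for all $k,n,t$ and all $p$ supported on $\{K:|\lambda_K|\ge N^{-\alpha}\}$,
\begin{equation}\label{eq:main}
\Big|\,\cD(t)-d_{TV}\big((S_t,\,G+Z_t),\ (U,\,G)\big)\Big|\le\delta_N .
\end{equation}
In particular, \eqref{eq:main} holds for all elementary kernels, with no assumption.
\end{theorem}

For the last assertion, note that the step of $Q^{(\ell)}$, $\ell\ge0$, is $K=\{0,\dots,k\}\setminus\{k-\ell\}$. A direct computation gives
\begin{equation}\label{eq:elem}
|\lambda_K-1|=\frac{2\sin(\pi\ell/n)}{[k]},\qquad
1-|\lambda_K|^2=4\sin^2\!\Big(\frac\pi n\Big)\frac{[k+1][\ell][k-\ell]}{[k]^2}=O\Big(\frac1N\Big),
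\end{equation}
and $\ell\mapsto-\ell$ conjugates $\lambda_K$.

The support condition is weak. Adding a box to $K-I_0$ changes $T_1(K)$ by at most $2\pi/n$, so for large $N$ every Young diagram with at most $nN/20$ boxes is allowed. It cannot be dropped for general kernels: if $p=\mu(\,\cdot\mid|T_1|\le1/10)$, then by Lemma \ref{lem:hermite} the two terms in \eqref{eq:main} at $t=1$ are eventually above $0.9$ and below $0.1$. We do not determine the best $\alpha$, nor a rate for $\delta_N$.

Let $\cD^\circ(t)=d_{TV}(S_t,U)$, with mixing times $t^\circ_\eps$, which we assume finite whenever they appear. Set
\[
\gamma=\E\log\frac1{|\lambda_K|},\qquad\gamma_{\max}=\max_{p_K>0}\log\frac1{|\lambda_K|},\qquad t_*=\frac{\log[k]}\gamma .
\]
By \eqref{eq:elem}, the conditions on $\gamma_{\max}$ below always hold for elementary kernels.

\begin{corollary}\label{cor:cutoff}
Let $N\to\infty$ and $\gamma>0$.
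\begin{enumerate}
\item If $\gamma_{\max}=o(\log N)$, then for $0<\eps'<\eps<1$,
\[
\max\big((1-o(1))t_*,\,t^\circ_\eps\big)\le t_\eps\le\max\big((1+o(1))t_*,\,t^\circ_{\eps'}\big).
\]
Thus cutoff holds if and only if $\max(t_*,t^\circ_\eps)\sim\max(t_*,t^\circ_{1-\eps})$ for all $\eps\in(0,1)$.
\item Let $s\in\mathbb R$ and $t=\lfloor t_*+s/\gamma\rfloor$. If $\gamma_{\max}=o(1/\log N)$ and $\cD^\circ(t)\to0$, then
\[
d_{TV}\big(|G+e^{-s}|,|G|\big)-o(1)\le\cD(t)\le\erf(e^{-s}/2)+o(1).
\]
\item If moreover $\Var(\lambda_K)=o(\gamma/\log N)$, then $\cD(t)\to\erf(e^{-s}/2)$.
\end{enumerate}
\end{corollary}

The bounds in (2) tend to $1$ as $s\to-\infty$ and to $0$ as $s\to+\infty$, so they give cutoff with window $1/\gamma$. The next statement contains the main theorem of \cite{BT}, whose rate is $1-|\E\lambda_K|$.

\begin{corollary}\label{cor:BT}
Let $P$ be elementary and different from the identity, with $k\to\infty$ and $k\le(1-\eta_0)n$. Under {\rm(A4)} alone, there is cutoff at $t_*$ with window $1/\gamma$. Under {\rm(A1)--(A4)}, we have $1-|\E\lambda_K|=\gamma(1+O(1/n))$ and, for all $s\in\mathbb R$,
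\[
\cD\Big(\Big\lfloor\frac{\log[k]+s}\gamma\Big\rfloor\Big)\longrightarrow\erf\Big(\frac{e^{-s}}2\Big).
\]
\end{corollary}

It remains to treat bounded $N$. If $N=1$, then $\cD=\cD^\circ$.

\begin{theorem}\label{thm:bounded}
Fix $N\ge2$, let $n\to\infty$, let $p$ be arbitrary and set $\bar\tau=\E[1-|\lambda_K|]$. Then $\cD(t)-\cD^\circ(t)\to0$ whenever $\bar\tau t\to\infty$. If $t_{1/4}$ is finite and tends to infinity, cutoff holds if and only if $(S_t)$ has cutoff and $\bar\tau t^\circ_{1/4}\to\infty$.
\end{theorem}

\subsection{Related work}
The closest work is \cite{BT}, where every eigenvalue of $Q^{(\ell)}$ is estimated, mainly by steepest descent. That gives an $L^2$ bound, which our method does not. The authors of \cite{BT} ask whether (A3) can be weakened, and they point to the general Schur kernels. Limit theorems for those kernels at fixed $k$ are in \cite{GLT}. Offret \cite{Of} obtained the hydrodynamic limit of the chain with $X=\pm1$, using character expansions of $|T_m|^2$ related to Lemma \ref{lem:moments}. Cutoff for Brownian motion on compact groups is due to M\'eliot \cite{Me}.

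An error function profile, coming from an exponential tilt by the first eigenfunction, was found by Lacoin \cite{La} for the exclusion process on the circle. Summing the low frequencies into orthogonal polynomials is Teyssier's method \cite{Te20}, and \eqref{eq:onestep} is the analogue of a character estimate in \cite{Te26}. Lemma \ref{lem:hermite} is a discrete form of the moment computation in \cite{DS}.

For the high frequencies, we write the law of the chain as a convolution of two typical configurations and bound characters only at those. Character bounds for typical classes are used in this way by Larsen and Shalev \cite{LS}. Avni, Glazer, Keevash and Lifshitz \cite{AGKL} prove sharp character bounds and cutoff on compact Lie groups, under a trace condition of the same form as ours. They bound characters through hooks, Giambelli's identity and traces of powers, and Section \ref{sec:char} follows the same route. Their bounds do not apply here, since our characters are normalized at $\xi(I_0)$ and not at the identity.

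\subsection{Structure of the paper and specific notations}
Section \ref{sec:eigen} describes the eigen-elements, and Section \ref{sec:sums} controls the power sums $T_m$ along the chain. Section \ref{sec:proof} deduces Theorem \ref{thm:main} and its corollaries from a character bound, Proposition \ref{prop:key}. That bound is proved in Sections \ref{sec:char} and \ref{sec:dim}. Section \ref{sec:bounded} proves Theorem \ref{thm:bounded}.

Constants $c,C>0$ may change from line to line. In the proof of Theorem \ref{thm:main} they are absolute unless they carry a subscript, and limits as $k\to\infty$ are uniform in $n\ge2k$. We use standard identities on symmetric functions from \cite[Chapter I]{Ma}.

\subsection{Application to simple models}
We use the usual bound
\begin{equation}\label{eq:fourier}
4\cD^\circ(t)^2\le\sum_{m\in\Z_n\setminus\{0\}}|\Phi_p(2\pi m/n)|^{2t}.
\end{equation}

\subsubsection{Constant jump law}
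Let $X$ have a fixed finitely supported law, such that the differences of its values generate $\Z$. Then $t^\circ_\eps\asymp n^2$. If $N\to\infty$, \eqref{eq:elem} gives $\gamma=2\pi^2\E|X|n^{-2}(1+O(1/N))$ and $\Var(\lambda_K)=O(\gamma/N^2)$. Hence, at any density,
\[
\cD\Big(\Big\lfloor\frac{n^2(\log[k]+s)}{2\pi^2\E|X|}\Big\rfloor\Big)\longrightarrow\erf(e^{-s}/2).
\]
If $N$ is fixed, $\bar\tau=O(n^{-2})$. So \emph{cutoff holds if and only if $\min(k,n-k)\to\infty$}.

\subsubsection{Laws outside {\rm(A3)} and {\rm(A4)}}
Let $N\to\infty$ and $\P(X=0)=q=1-\P(X=1)$, with $0<q\le1/2$. Then $t_*\asymp n^2\log N$, while $t^\circ_\eps\asymp(n^2/q)\log(1/\eps)$ for small $\eps$. Cutoff thus holds if and only if $q\log N\to\infty$.

Next, let $k=\lfloor n/2\rfloor$ and let $X$ be uniform on $\{0,1,k\}$. Then $t^\circ_\eps=O(n^2)$, so there is cutoff at $t_*$. Here $\gamma\sim2\pi^2/(3n^2)$ and $\Var(\lambda_K)\sim8\pi^2/(9n^2)$, whence $1-|\E\lambda_K|\sim5\gamma/3$. So the rate used in \cite{BT} is not the correct one in general.

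\subsubsection{Dimers on a cylinder}
The transfer matrix of the hexagonal dimer model corresponds to $\P(X=\ell)\propto r^\ell e_\ell(\xi(I_0))$, see \cite{BT}. Let $N\to\infty$ and let $r>0$ depend arbitrarily on $n$. Set
\[
v(x)=|1+rx|^2,\qquad g=\frac{2r\sin(\pi/n)\sin\kappa}{v(e^{i\kappa})}\le\frac2{[k]} .
\]
The eigenvalue of $P$ on $\chi_J$ is proportional to $\prod_{x\in\xi(J)}(1+rx)$. So $|\E\lambda_K|^2$ and the eigenvalue on $|T_1|^2-1$ are both equal to
\[
v(e^{i(\kappa+\pi/n)})/v(e^{i(\kappa-\pi/n)})=1-2g(1+O(1/N)).
\]
The latter eigenvalue is also $(\E|T_1(K)|^2-1)/([k]^2-1)$. Hence $\gamma=g(1+O(1/N))$ and $\Var(\lambda_K)=O(g/N^2)$. Since $v(x)=v(e^{i\kappa})+2r(\Re x-\cos\kappa)$, we have, for large $N$,
\[
|\Phi_p(2\pi m/n)|^{-2}\ge1+\frac{2r}{v(e^{i\kappa})}\sum_{x\in\xi(I_0)\triangle\,\omega^m\xi(I_0)}|\Re x-\cos\kappa|=1+2g[m]^2\ge(1+[m]^2)^{2g}.
\]
So $\cD^\circ(t)\to0$ when $gt\to\infty$. For all weights and densities, we conclude that $\cD(\lfloor(\log[k]+s)/g\rfloor)\to\erf(e^{-s}/2)$. This mixing time agrees with \cite[Proposition 2.1]{BT}, and is twice the value printed in the dimer corollary there.

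\section{Eigen-elements}\label{sec:eigen}

\subsection{Spectral decomposition}
The matrix with entries $n^{-k/2}\det(\omega^{I(a)J(b)})_{a,b}$ is an exterior power of the Fourier matrix, so it is symmetric and unitary. Therefore $(\chi_J)$ is an orthonormal basis of $L^2(\mu)$, and
\begin{equation}\label{eq:sym}
\frac{\chi_J(I)}{d(J)}=\frac{\chi_I(J)}{d(I)},\qquad d(J)=\prod_{a<b}\frac{[J(a)-J(b)]}{[b-a]} .
\end{equation}
With \eqref{eq:product}, this gives $Q^K\chi_J=\frac{\chi_J(K)}{d(J)}\chi_J$. So the kernels commute and preserve $\mu$. Since $P^t(K,\cdot)=P^t(I_0,\cdot)Q^K$, the worst starting point is $I_0$.

Write $K_1*\dots*K_t$ for the law $\delta_{I_0}Q^{K_1}\cdots Q^{K_t}$. Its density with respect to $\mu$ is
\begin{equation}\label{eq:density}
\sum_Jd(J)\prod_{i\le t}\frac{\chi_J(K_i)}{d(J)}\ \overline{\chi_J}.
\end{equation}
In particular, if $Y_1\sim K_1*\dots*K_s$ and $Y_2\sim K_{s+1}*\dots*K_t$ are independent, then
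\begin{equation}\label{eq:split}
K_1*\dots*K_t=\E[Y_1*Y_2].
\end{equation}

The coordinates of $\xi(I)$ satisfy $x^n=(-1)^{k-1}$. So if $\nu\in\Z^k$ is non-increasing with $\nu_1-\nu_k\le n-k$, the rational Schur function $s_\nu(\xi(I))$ equals $\chi_{I_0+\nu}(I)$, sites being read modulo $n$. For rotations this gives $\chi_{J+m}=\omega^{m\Sigma}\chi_J$. Hence $Q^K$ adds $\Sigma(K)$ to $\Sigma$, and $\Sigma$ is uniform under $\mu$. In particular $\cD\ge\cD^\circ$. Setting $\mu_j=\mu(\cdot\mid\Sigma=j)$, we have $\mu_jQ^K=\mu_{j+\Sigma(K)}$. By \emph{orbit} we mean an orbit of $B_{k,n}$ under rotations.

\begin{lemma}\label{lem:orbit}
If $b_{J+1}=\omega^Sb_J$ for all $J$, then $\|\sum_Jb_J\overline{\chi_J}\|_{L^1(\mu)}^2\le\sum_{\rm orbits}|b_J|^2$.
\end{lemma}
\begin{proof}
The sum is unchanged when multiplied by $\omega^{S-\Sigma}$. So it vanishes outside $\{\Sigma=S\}$, which has measure $1/n$. Its squared $L^2$ norm is at most $n\sum_{\rm orbits}|b_J|^2$, and we conclude by Cauchy--Schwarz.
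\end{proof}

\subsection{Particles and holes}
Let $J^t=\{n-1-j:j\notin J\}\in B_{n-k,n}$, which corresponds to the transposed partition. We have
\[
\prod_{x\in\xi(I)}(1+zx)\prod_{y\in\xi(I^t)}(1-z\bar y)=1\pm z^n .
\]
So $h_m(\xi(I^t))=\overline{e_m(\xi(I))}$ for $m<n$, and the Jacobi--Trudi formulas give $\chi_{J^t}(I^t)=\overline{\chi_J(I)}$. Transposition therefore preserves the kernels, $\mu$ and $\Sigma$, and it conjugates $\lambda_K$. Both theorems are invariant under it. \emph{In their proofs we assume $k\le n/2$, so that $N=k$.}

The \emph{edges} of $I_0$ are the points $-\frac12$ and $k-\frac12$. Each site $x$ is attached to its nearest edge, ties going to $k-\frac12$, and $a(x)\in\{\frac12,\frac32,\dots\}$ is its distance to that edge. Let $w_y(a)=y\log(1+a/y)$, which increases with $y$ and is at most $a$. Set $w=w_k$ and
\[
M(J)=|J\setminus I_0|,\qquad\cE(J)=\sum_{x\in J\triangle I_0}w(a(x)),\qquad\cE_*(J)=\min_m\cE(J+m).
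\]
At most four sites share a value of $a$. Writing $M=M(J)$, at least half of the $2M$ sites of $J\triangle I_0$ thus have $a\ge M/8$, and
\begin{equation}\label{eq:M2}
cM^2\le\sum_{x\in J\triangle I_0}w_M(a(x))\le\cE(J).
\end{equation}
For $\beta>0$ and $k\ge2/\beta$, we have $e^{-\beta w(a)}\le(1+\beta a/2)^{-2}$, so that
\begin{equation}\label{eq:count}
\sum_Je^{-\beta\cE(J)}\le\prod_x\big(1+e^{-\beta w(a(x))}\big)\le C_\beta .
\end{equation}

\subsection{Low frequencies}
Let $\sigma=(\nu,\nu')$ be a pair of partitions, with $|\nu|=i$ and $|\nu'|=j$. We say that $\sigma$ has type $(i,j)$ and size $i+j$. For large $k$, let
\[
J_\sigma=I_0+(\nu_1,\nu_2,\dots,-\nu_2',-\nu_1'),\qquad\chi_\sigma=\chi_{J_\sigma},\qquad c_\sigma=\frac{f^\nu f^{\nu'}}{i!\,j!},
\]
where $f^\nu$ is the number of standard tableaux of shape $\nu$. Koike's formula \cite{Ko} states that $\chi_\sigma=\sum_\zeta(-1)^{|\zeta|}s_{\nu/\zeta}\,\overline{s_{\nu'/\zeta^t}}$. Expanding in power sums, we obtain
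\begin{equation}\label{eq:koike}
\chi_\sigma=c_\sigma T_1^i\,\overline{T_1}^{\,j}\,(1+R_\sigma).
\end{equation}
Here $R_\sigma$ is a polynomial without constant term in $|T_1|^{-2}$, the ratios $T_m/T_1^m$ with $m\ge2$, and their conjugates. Its coefficients depend only on $\sigma$. In particular $d(J_\sigma)=c_\sigma[k]^{i+j}(1+O_\sigma(1/k))$.

Call $J$ \emph{balanced} if it has as many sites attached to each edge as $I_0$.

\begin{lemma}\label{lem:balance}
Fix $L,H\ge1$ and let $k$ be large.
\begin{enumerate}
\item If $M(J)\le k/4$, then $J+m$ is balanced for some $|m|\le M(J)$, and $M(J+m)\le2M(J)$.
\item The $J_\sigma$ of size at most $L$ have distinct orbits, each of cardinality $n$.
\item If $\cE_*(J)\le H$, the orbit of $J$ contains a $J_\sigma$ of size at most $C_H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q(m)$ be the number of sites of $J+m$ attached to $k-\frac12$, minus the same number for $I_0$. It changes by at most one at each step, and $|q(m)-m|\le M(J)$ for $|m|\le k/4$. This proves (1).

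If $J_\sigma+m=J_{\sigma'}$, then $|I_0\setminus(I_0+m)|\le2L$, so $|m|\le2L$. For $J=J_\sigma$ and such $m$ we have $q(m)=m$. As $J_{\sigma'}$ is balanced, $m=0$, which proves (2).

If $\cE(J)\le H$, the balanced rotation given by (1) differs from $I_0$ only within distance $C_H$ of the edges. This proves (3).
\end{proof}

Let $\cL_Z(z)=\exp(Z\bar z+\bar Zz-|Z|^2)$ be the density of $G+Z$ with respect to $G$. It\^o's complex Hermite polynomials are defined by $\sum_{i,j}H_{i,j}(z)\frac{u^iv^j}{i!j!}=e^{uz+v\bar z-uv}$.

\begin{lemma}\label{lem:hermite}
For fixed $(i,j)$ and large $k$, we have $\sum_{\sigma\text{ of type }(i,j)}c_\sigma\chi_\sigma=H_{i,j}(T_1)/(i!\,j!)$. As $k\to\infty$, the law of $T_1$ under $\mu_l$ converges to that of $G$, uniformly in $l\in\Z_n$, and $\mu_l(|T_1|^2)=1$.
\end{lemma}
\begin{proof}
By Pieri's rule, multiplication by $T_1$ adds a box to $\nu$ or removes one from $\nu'$. So the sums $A_{i,j}=\sum f^\nu f^{\nu'}\chi_\sigma$ satisfy $T_1A_{i,j}=A_{i+1,j}+jA_{i,j-1}$. Together with $\overline{A_{i,j}}=A_{j,i}$ and $A_{0,0}=1$, this characterizes $H_{i,j}(T_1)$.

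If $\sigma$ has fixed positive size, then $\mu_l(\chi_\sigma)=\sum_m\omega^{-ml}\mu(\chi_{J_\sigma+m})=0$ by Lemma \ref{lem:balance}(2). Thus $\mu_l(H_{i,j}(T_1))=0=\E H_{i,j}(G)$ for $(i,j)\ne(0,0)$. Each moment of $T_1$ is therefore exactly Gaussian for large $k$.
\end{proof}

\section{Power sums along the chain}\label{sec:sums}

Set $\tau_K=1-|\lambda_K|$. Call $K$ \emph{admissible} if $|\lambda_K|\ge k^{-\alpha}$, where $\alpha\le1/10$ will be fixed in Section \ref{sec:proof}. The first lemma shows that $\tau_K$ controls all the power sums of $K$, even for very small steps.

\begin{lemma}\label{lem:bathtub}
Write $T_1(K)=|T_1(K)|e^{i\phi}$ and $\widetilde T_m=e^{-im\phi}T_m(K)$. For $1\le m\le n/2$,
\[
|\widetilde T_m-T_m(I_0)|\le Cm^3k\,\tau_K .
\]
\end{lemma}
\begin{proof}
Let $E\subset[-\pi,\pi]$ be the union of the arcs of length $2\pi/n$ centred at the points of $e^{-i\phi}\xi(K)$. Let $\varrho=(\one_{[-\kappa,\kappa]}-\one_E)\,dx$. Then
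\[
\int e^{imx}d\varrho=\frac{2\sin(m\pi/n)}m\big(T_m(I_0)-\widetilde T_m\big).
\]
The measure $\varrho$ annihilates $1$ and $\sin x$, and it has the sign of $\cos x-\cos\kappa$. Hence $\int|\cos x-\cos\kappa|\,d|\varrho|=2\sin(\pi/n)[k]\tau_K$.

Now $e^{imx}=A(\cos x)+i\sin x\,B(\cos x)$, where $A,B$ are Chebyshev polynomials, which are $m^3$-Lipschitz on $[-1,1]$. Subtracting $A(\cos\kappa)+i\sin x\,B(\cos\kappa)$ does not change the integral against $\varrho$, and leaves at most $2m^3|\cos x-\cos\kappa|$. Finally $2\sin(m\pi/n)/m\ge4/n$.
\end{proof}

\subsection{Second moments}

\begin{lemma}\label{lem:moments}
Let $K_1,\dots,K_t$ be admissible, $Z=[k]\prod_l\lambda_{K_l}$ and $Y\sim K_1*\dots*K_t$. If $|Z|\ge1$, then for fixed $m\ge2$ and large $k$,
\[
\E|T_1(Y)-Z|^2\le1+C|Z|^2k^{-1/2},\qquad\E|T_m(Y)|^2\le C_m\big(|Z|^{2m}k^{-1/2}+|Z|^{2m-2}\big).
\]
\end{lemma}
\begin{proof}
Let $K$ be admissible. The variables of $R_\sigma$ in \eqref{eq:koike} are bounded at $K$, and $T_m(K)/T_1(K)^m=\widetilde T_m/|T_1(K)|^m$. By Lemma \ref{lem:bathtub}, each variable differs from its value at $I_0$ by $O_\sigma(k\tau_K/|T_1(K)|^2)$. Hence, for $\sigma$ of type $(i,j)$,
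\begin{equation}\label{eq:onestep}
\frac{\chi_\sigma(K)}{d(J_\sigma)}=\lambda_K^i\,\overline{\lambda_K}^{\,j}\big(1+O_\sigma(\tau_Kk^{-4/5})\big).
\end{equation}
Since $\sum_l\tau_{K_l}\le\log([k]/|Z|)\le\log k$, we get
\[
\E\chi_\sigma(Y)=c_\sigma Z^i\bar Z^j\big(1+O_\sigma(k^{-1/2})\big).
\]
The first bound follows, because $\E T_1(Y)=Z$ and $|T_1|^2=1+\chi_{((1),(1))}$.

By triangularity of Koike's formula, there is a polynomial identity $|T_m|^2=\sum b_\sigma\chi_\sigma$ over types $(i,i)$ with $i\le m$, where $b_\sigma$ does not depend on $k$ or $n$. Comparing the coefficients of $|T_1|^{2m}$ shows that the sum of $b_\sigma c_\sigma$ over type $(m,m)$ vanishes. This gives the second bound.
\end{proof}

\subsection{Macroscopic equidistribution}
We also need $T_m(Y)$ to be small compared with $k$ when $|Z|^m$ is much larger than $k$. For this we use characters of size proportional to $k$. Let $\psi_j=\chi_{(1^j,1^j)}$ and $\psi_0=1$. By Pieri's rule, $\psi_j=|e_j|^2-|e_{j-1}|^2$ for $1\le j\le k/2$.

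\begin{lemma}\label{lem:ej}
There is $\eps_0\in(0,1/2)$ such that $|\psi_j(K)|\le\psi_j(I_0)e^{-j\tau_K/2}$ for all $K$ and all $j\le\eps_0k$.
\end{lemma}
\begin{proof}
Let $\tau=\tau_K$ and $\rho_j=e_j(e^{-i\phi}\xi(K))/e_j(\xi(I_0))$. Set
\[
r_j=\frac{e_{j-1}(\xi(I_0))}{e_j(\xi(I_0))}=\frac{[j]}{[k-j+1]}=\frac j{[k]}\big(1+O(\eps_0)\big).
\]
We must bound
\begin{equation}\label{eq:psi}
\frac{\psi_j(K)}{\psi_j(I_0)}=\frac{|\rho_j|^2-r_j^2|\rho_{j-1}|^2}{1-r_j^2},
\end{equation}
and we may assume $r_j\le1/4$. Newton's identity reads
\[
\rho_j=\sum_{m=1}^jb_m\rho_{j-m},\qquad b_m=\frac{(-1)^{m-1}}j\,\widetilde T_m\,r_jr_{j-1}\cdots r_{j-m+1}.
\]
Let $b_m^0$ be the same coefficients for $I_0$. Then $\sum_mb^0_m=1$, $b_1^0=1+O(\eps_0)$ and $b_1=(1-\tau)b_1^0$. Moreover, by Lemma \ref{lem:bathtub},
\[
|b_m|,|b_m^0|\le C(C\eps_0)^{m-1},\qquad|b_m-b_m^0|\le Cm^3\tau(C\eps_0)^{m-1}.
\]

Suppose $\tau\le1/2$. We claim that $|\rho_j/\rho_{j-1}-1+\tau|\le\tau/2$. If this holds for smaller indices, the ratios $y_m=\rho_{j-m}/\rho_{j-1}$ satisfy $|y_m|\le4^m$ and $|y_m-1|\le6\tau m4^m$. Hence
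\[
\frac{\rho_j}{\rho_{j-1}}-1=-\tau b_1^0+\sum_{m\ge2}b_m^0(y_m-1)+\sum_{m\ge2}(b_m-b_m^0)y_m=-\tau+O(\eps_0\tau),
\]
which proves the claim for small $\eps_0$. Thus $1/4\le|\rho_j/\rho_{j-1}|\le1-\tau/2$. So \eqref{eq:psi} lies in $[0,|\rho_j|^2]$, and $|\rho_j|^2\le e^{-j\tau}$.

If $\tau>1/2$, then $\sum_m|b_m|(3/2)^m\le3/4+O(\eps_0)\le1$. By induction $|\rho_j|\le(2/3)^j$, so \eqref{eq:psi} has modulus at most $\frac{16}{15}(4/9)^j\le e^{-j/2}$.
\end{proof}

Call $Y$ \emph{$\eta$-flat} if $|T_m(Y)|\le\eta k$ for all $1\le m\le1/\eta$. Let $F_Y(z)=\prod_{x\in\xi(Y)}(1+zx)$.

\begin{lemma}\label{lem:flat}
For each $\eta>0$ there is $\Theta$ such that, uniformly over steps with $\sum_l\tau_{K_l}\ge\Theta$, the configuration $Y\sim K_1*\dots*K_t$ is $\eta$-flat with probability tending to $1$ as $k\to\infty$.
\end{lemma}
\begin{proof}
For $\ell\le\eps_0k$, Lemma \ref{lem:ej} gives
\[
\E|e_\ell(\xi(Y))|^2=\sum_{j\le\ell}\E\psi_j(Y)\le\sum_j\binom kj^2e^{-j\Theta/2}\le\exp(2ke^{-\Theta/4}).
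\]
Let $u_0=2^{-1/\eps_0}$. The terms of degree above $\eps_0k$ contribute at most $1$ to $F_Y$ on $|z|\le u_0$. So $\E\sup_{|z|\le u_0}|F_Y|\le3\exp(ke^{-\Theta/4})$. By Markov's inequality, with probability tending to $1$, $\log|F_Y|\le2ke^{-\Theta/4}$ on this disc. The Borel--Carath\'eodory inequality for the coefficients of $\log F_Y$ then gives $u_0^m|T_m(Y)|/m\le4ke^{-\Theta/4}$ for all $m$. It remains to take $\Theta$ large.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and of its corollaries}\label{sec:proof}

\subsection{Bound on the high frequencies}
Let $k^{1/4}\le|Z|\le k^{3/4}$. Call $Y$ \emph{$(Z,\eta)$-regular} if it is $\eta$-flat and
\begin{equation}\label{eq:regular}
|T_1(Y)/Z-1|\le k^{-1/5},\qquad|T_m(Y)|\le|Z|^mk^{-1/5}\quad\text{for all }m\ge2 .
\end{equation}
The following estimate is proved in Sections \ref{sec:char} and \ref{sec:dim}.

\begin{proposition}\label{prop:key}
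There are absolute constants $\eta,c_0>0$ with the following property. Let $B\ge1$ and let $k$ be large, depending on $B$. If $Y_1$ is $(Z',\eta)$-regular, $Y_2$ is $(Z'',\eta)$-regular and $|Z'Z''|\le Bk$, then for all $J$,
\[
\frac{|\chi_J(Y_1)\chi_J(Y_2)|}{d(J)}\le C_B\,e^{-c_0\cE_*(J)} .
\]
\end{proposition}

We fix this $\eta$, take $\Theta\ge1$ from Lemma \ref{lem:flat}, and set $\alpha=1/(10\Theta)$.

Consider admissible steps such that $Z=[k]\prod_l\lambda_{K_l}$ satisfies $k^{1/4}\le|Z|\le k^{3/4}$. Then $Y\sim K_1*\dots*K_t$ is $(Z,\eta)$-regular with probability $1-o(1)$. Indeed, \eqref{eq:regular} is automatic for $m\ge5$, and for $m\le4$ it follows from Lemma \ref{lem:moments} and Chebyshev's inequality. Moreover $\tau_K\ge\log(1/|\lambda_K|)/(2\alpha\log k)$ for admissible $K$ and large $k$. Since $\log([k]/|Z|)\ge\frac15\log k$, we get $\sum_l\tau_{K_l}\ge\Theta$, and Lemma \ref{lem:flat} applies.

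\subsection{The law given the steps}

\begin{proposition}\label{prop:quenched}
Let $K_1,\dots,K_t$ be admissible, with $S=\sum_l\Sigma(K_l)$ and $Z=[k]\prod_l\lambda_{K_l}$. Let $f$ be the density of $K_1*\dots*K_t$ with respect to $\mu$. For each $R\ge1$, uniformly in $t$ and in the steps,
\[
\int_{|T_1|\le R}\big|f-n\one_{\Sigma=S}\,\cL_Z(T_1)\big|\,d\mu\underset{k\to\infty}{\longrightarrow}0 .
\]
\end{proposition}
\begin{proof}
Fix $B\ge2R$.

\textbf{Case $|Z|\ge B$.} By Lemma \ref{lem:moments}, the integral is at most $4/B^2+Ck^{-1/2}+e^{2RB-B^2}$. This is small for large $B$ and $k$.

\textbf{Case $k^{-1/5}\le|Z|\le B$.} Let $s$ be the first time at which $Z'=[k]\prod_{l\le s}\lambda_{K_l}$ has modulus at most $k^{2/5}$, and let $Z''=[k]\prod_{l>s}\lambda_{K_l}$. Then $|Z'|\ge k^{3/10}$ and $Z'Z''=[k]Z$. So both moduli lie in $[k^{1/4},k^{3/4}]$ for large $k$. In \eqref{eq:split}, $Y_1$ and $Y_2$ are therefore regular with probability $1-o(1)$, and $\Sigma(Y_1)+\Sigma(Y_2)=S$.

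Since $\cL_Z(z)\le e^{|z|^2}$, it suffices to prove the claim for the density of $Y_1*Y_2$, uniformly over regular $Y_1,Y_2$. This density is $\sum_Jb_J\overline{\chi_J}$, where $b_J=\chi_J(Y_1)\chi_J(Y_2)/d(J)$.

Fix $H$. By Lemma \ref{lem:balance}(3), we can choose $L\ge H$ such that every orbit with $\cE_*\le H$ contains a $J_\sigma$ of size at most $L$. By Lemma \ref{lem:orbit}, Proposition \ref{prop:key} and \eqref{eq:count}, the orbits containing no such $J_\sigma$ contribute at most $C_Be^{-c_0H/2}$ in $L^1(\mu)$.

By Lemma \ref{lem:balance}(2), the other orbits contribute $n\one_{\Sigma=S}\sum_\sigma b_{J_\sigma}\overline{\chi_\sigma}$, the sum being over sizes at most $L$. For $\sigma$ of type $(i,j)$, \eqref{eq:koike} and \eqref{eq:regular} give $b_{J_\sigma}=c_\sigma Z^i\bar Z^j+o(1)$. Each $n\one_{\Sigma=S}\overline{\chi_\sigma}$ has $L^1$ norm at most $1$, by Lemma \ref{lem:orbit}. So by Lemma \ref{lem:hermite} this contribution is, up to $o(1)$ in $L^1$,
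\[
n\one_{\Sigma=S}\sum_{i+j\le L}\frac{Z^i\bar Z^j}{i!\,j!}\,H_{i,j}(\overline{T_1}).
\]
As $L\to\infty$, the last sum tends to $\cL_Z(T_1)$ uniformly on $|Z|\le B$, $|T_1|\le R$. We let $k\to\infty$ and then $H\to\infty$.

\textbf{Case $|Z|<k^{-1/5}$.} Let $s$ be the first time at which $[k]\prod_{l\le s}|\lambda_{K_l}|\le k^{-1/10}$. The previous case applies at time $s$, with $R$ arbitrarily large. Since $\mu_j(|T_1|>R)\le R^{-2}$, the law at time $s$ is within $o(1)$ of some $\mu_j$ in total variation. The remaining steps send $\mu_j$ to $\mu_S$ and do not increase the distance. Finally, $\cL_Z\to1$ uniformly on compact sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $\Gamma(j,z)=n\E[\one_{S_t=j}\cL_{Z_t}(z)]$ is the density of $(S_t,G+Z_t)$ with respect to $(U,G)$. Let $\vartheta:\mathbb C\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $|z|\le R-1$ and to $0$ on $|z|\ge R$. Set $\phi_j=\vartheta\,(1-\Gamma(j,\cdot))_+$.

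The total variation distance is the integral of the positive part of one minus the density. Averaging Proposition \ref{prop:quenched} over the steps thus gives
\[
\cD(t)=\frac1n\sum_j\mu_j\big(\phi_j(T_1)\big)+O(R^{-2})+o(1).
\]
The other distance in \eqref{eq:main} equals $\frac1n\sum_j\E\phi_j(G)+O(R^{-2})$.

The gradient of $\cL_Z$ on $|z|\le R$ is bounded uniformly in $Z$. So $\phi_j$ has Lipschitz constant at most $C_R(1+n\P(S_t=j))$, and these constants have average $2C_R$. By Lemma \ref{lem:hermite}, the two averages above differ by $o(1)$. We conclude by letting $k\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{Proof of the corollaries}
\begin{proof}[Proof of Corollary \ref{cor:cutoff}]
For $z\in\mathbb C$, we have $d_{TV}(G+z,G)=\erf(|z|/2)$. Theorem \ref{thm:main} therefore gives, uniformly in $t$,
\[
d_{TV}\big(|G+Z_t|,|G|\big)-o(1)\le\cD(t)\le\cD^\circ(t)+\E\erf(|Z_t|/2)+o(1).
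\]
The variable $\log|Z_t|$ is non-increasing in $t$. It has mean $\log[k]-t\gamma$ and variance at most $t\gamma\gamma_{\max}$.

In case (1), $t_*\to\infty$. For fixed $\beta\in(0,1)$, $|Z_t|$ tends in probability to $\infty$ at time $(1-\beta)t_*$, and to $0$ at time $(1+\beta)t_*$. With $\cD\ge\cD^\circ$, this proves (1).

In case (2), $|Z_t|\to e^{-s}$ in probability, and the law of $|G+z|$ depends only on $|z|$. This proves (2).

In case (3), $|\E\lambda_K|\to1$ and
\[
\frac{\E|Z_t|^2}{|\E Z_t|^2}=\Big(1+\frac{\Var(\lambda_K)}{|\E\lambda_K|^2}\Big)^t\to1 .
\]
So $Z_t$ may be replaced in \eqref{eq:main} by the constant $\E Z_t$, whose modulus tends to $e^{-s}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BT}]
Here constants may depend on those in the assumptions. By (A4), $X$ is not supported on $\{0,\pm k\}$, so $\gamma>0$. By \eqref{eq:elem}, $\gamma\le C\E|X|/n^2\le C/n$. For $t\ge t_*/2$, \eqref{eq:fourier} and (A4) then give
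\[
4\cD^\circ(t)^2\le2\sum_{m\ge1}e^{-cm^2\log k}+ne^{-cn\log k}\to0,
\]
and Corollary \ref{cor:cutoff}(2) applies.

Under (A2) and (A3), $\E[|X|(k-|X|)]\ge(\delta k-C)\E|X|$. With (A1) and \eqref{eq:elem}, this gives $\gamma\asymp\E|X|/n^2$ and $\Var(\lambda_K)\le C\E X^2/n^4\le C\gamma/n$. So Corollary \ref{cor:cutoff}(3) applies. Finally,
\[
1-|\E\lambda_K|^2=\E[1-|\lambda_K|^2]+\Var(\lambda_K)=2\gamma(1+O(1/n)).\qedhere
\]
\end{proof}

\section{Estimates on characters}\label{sec:char}

For $Y\in B_{k,n}$, $0<u<1$ and $a>0$, let
\[
\Lambda_Y(u)=\sup_{|z|=u}\big|\log|F_Y(z)|\big|\le\sum_{m\ge1}\frac{u^m|T_m(Y)|}m
\]
and
\[
\Psi_Y(a)=\log(a+1)+\inf_{0<u<1}\Big(\Lambda_Y(u)+a\log\frac1u\Big).
\]

\begin{lemma}\label{lem:giambelli}
For all $J$ and $Y$, $\ \log|\chi_J(Y)|\le\log M(J)!+\sum_{x\in J\triangle I_0}\Psi_Y(a(x))$.
\end{lemma}
\begin{proof}
For $j\in\Z$, let $v_j=(x^j)_{x\in\xi(Y)}$, and write $v_j=\sum_{i\in I_0}c_{j,i}v_i$. Note that $v_{j+n}=\pm v_j$. Then $\chi_J(Y)=\pm\det(c_{j,i})$, where $j\in J\setminus I_0$ and $i\in I_0\setminus J$. It is enough to show that, for all radii $u,u'\in(0,1)$,
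\begin{equation}\label{eq:entry}
|c_{j,i}|\le(a(j)+1)(a(i)+1)\,e^{\Lambda_Y(u)+\Lambda_Y(u')}\,u^{-a(j)}u'^{-a(i)} .
\end{equation}
Using the symmetry $x\mapsto\bar x$, $j\mapsto k-1-j$, we may assume that $j=k+l$ with $a(j)=l+\frac12$. Put $b=k-1-i$. Up to sign, $c_{j,i}$ is the hook Schur function
\[
s_{(l+1,1^b)}=\sum_{q=0}^l(-1)^qh_{l-q}\,e_{b+1+q}=\sum_{q=1}^{b+1}(-1)^{q-1}h_{l+q}\,e_{b+1-q}.
\]
By Cauchy's inequality, $|h_m|\le e^{\Lambda_Y(u)}u^{-m}$ and $|e_m|\le e^{\Lambda_Y(u')}u'^{-m}$.

Suppose $a(i)=b+\frac12$. We use the first sum if $u\le u'$, and the second if $u>u'$. In both cases each term is at most $e^{\Lambda_Y(u)+\Lambda_Y(u')}u^{-l-1/2}u'^{-b-1/2}$.

Suppose $a(i)=i+\frac12$. We use the first sum, together with $|e_{b+1+q}|=|e_{i-q}|$, which holds because the variables have modulus one. Each term is then at most $e^{\Lambda_Y(u)+\Lambda_Y(u')}u^{-l}u'^{-i}$. This proves \eqref{eq:entry}.
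\end{proof}

The next two lemmas bound $\Psi_Y$ near the edges and far from them.

\begin{lemma}\label{lem:near}
Let $Y$ satisfy \eqref{eq:regular} with $|Z|=k^\theta$, $\frac14\le\theta\le\frac34$. For $\frac12\le a\le\frac k2$,
\[
\Psi_Y(a)\le a\Big(\theta\log\frac ka-\frac1{24}\log\min\Big(a,\frac ka\Big)+C\Big).
\]
\end{lemma}
\begin{proof}
Let $\theta'=5\theta/6$ and $u=\min(ak^{-\theta},(a/k)^{\theta'})$. First, $u|T_1|\le2a$. If $m\ge2$ and $m\theta'\le1$, then
\[
u^m|T_m|\le(a/k)^{m\theta'}k^{m\theta-1/5}=a^{m\theta'}k^{(m\theta'-1)/5}\le2a .
\]
If $m\theta'>1$, then $u^m|T_m|\le k(a/k)^{m\theta'}\le2^{1-m\theta'}a$. Hence $\Lambda_Y(u)\le Ca$. Finally,
\[
\log\frac1u=\theta\log\frac ka-\min\Big((1-\theta)\log a,\ \frac\theta6\log\frac ka\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:far}
For each $\eps>0$ there is $\eta>0$ such that, for large $k$, every $\eta$-flat $Y$ satisfies $\Psi_Y(a)\le\eps(w(a)+k)$ for all $a>0$.
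\end{lemma}
\begin{proof}
Fix $v\in(0,1/16)$ and take $\eta$ small in terms of $v$. The series bound gives $\Lambda_Y(1-v)\le vk$. By the Erd\H os--Tur\'an inequality, an arc of length $O(\sqrt v)$ contains $O(\sqrt vk)$ points of $\xi(Y)$.

Let $|z|=u\in[1-v,1)$ and $z'=(1-v)z/u$. If $|1+z'x|\ge\sqrt v$, then $\log|1+zx|$ and $\log|1+z'x|$ differ by at most $2\sqrt v$. The other points $x$ lie in an arc of length $O(\sqrt v)$, and for each of them the difference is at most $2\log\frac1{1-u}$. Therefore $\Lambda_Y(u)\le C\sqrt v\,k\log\frac1{1-u}$.

Choosing $1-u=vk/(k+a)$ and using $a+1\le k(1+a/k)$, we obtain
\[
\Psi_Y(a)\le\log k+\frac{w(a)}k+C\sqrt v\Big(w(a)+k\log\frac1v\Big)+2vk .
\]
We conclude by taking $v$ small.
\end{proof}

\section{Estimates on dimensions}\label{sec:dim}

We need two lower bounds on $d(J)$. The first holds up to a constant for all $J$. The second is precise when $M(J)$ is small compared with $k$.

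\begin{lemma}\label{lem:crude}
There is $c_1>0$ such that $\log d(J)\ge c_1\cE_*(J)$ for all $J$.
\end{lemma}
\begin{proof}
Let $k'=n-k\ge k$. Consider an ordered pair $(x,y)$ of distinct particles of $J$. Say that the open anti-clockwise arc from $x$ to $y$ contains $s-1$ particles and $q$ holes. The pair contributes the factor $[s+q]$ to the numerator of $d(J)^2$ in \eqref{eq:sym}.

Let $\delta_s(q)$ be the function $\log[s+q]$ minus its chord on $0\le q\le k'$. For fixed $s$, the sum of $q$ over the $k$ corresponding pairs is $sk'$, whatever $J$ is. For $I_0$, every $q$ is $0$ or $k'$. Hence
\[
2\log d(J)=\sum_{(x,y)}\delta_s(q).
\]

We have $\delta_s''(q)\le-(s+q)^{-2}\le-(k+q)^{-2}$. So for $q\le k'/2$,
\[
\delta_s(q)\ge\log\Big(1+\frac qk\Big)-\frac q{k'}\log\Big(1+\frac{k'}k\Big)\ge c\log\Big(1+\frac qk\Big).
\]
The last step uses that $q/\log(1+q/k)$ increases with $q$, and that $\frac{\log(1+z)}{2\log(1+z/2)}\le1-c$ for $z\ge1$. Also $\delta_s(q)=\delta_{k-s}(k'-q)$. Setting $q(x,y)=\min(q,k'-q)$ and averaging over $x$, we find a particle $x$ such that
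\[
\sum_{y\neq x}w(q(x,y))\le C\log d(J).
\]

Slide each particle $y$ towards $x$ by $q(x,y)$ sites, on the side with fewer holes, with ties broken in a fixed direction. The result is a block of $k$ consecutive sites. After rotating $J$, we may assume that this block is $I_0$.

Let $\widetilde w(y)=w(a(y))$ outside $I_0$ and $\widetilde w(y)=-w(a(y))$ inside. Then $\cE(J)=\sum_J\widetilde w-\sum_{I_0}\widetilde w$. Since $w$ is increasing and subadditive, moving a site by $q$ changes $\widetilde w$ by at most $2w(q)$. Thus $\cE(J)\le C\log d(J)$.
\end{proof}

\begin{lemma}\label{lem:sharp}
Let $k$ be large, let $J$ be balanced, and let $M=M(J)\ge1$. Then
\[
\log d(J)\ge\sum_{x\in J\triangle I_0}\big(\varphi(x)-Cw_M(a(x))\big),
\]
where, writing $a=a(x)$, we have $\varphi(x)\ge c_2w(a)$ for all $x$, and $\varphi(x)\ge a\log(k/a)-Ca$ if $a\le k/2$.
\end{lemma}
\begin{proof}
Write $[x,y]=|[x-y]|$. Cancelling the common factors in \eqref{eq:sym} gives $d(J)=\Delta\prod_{x\in J\triangle I_0}e^{\varphi(x)}$, with
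\[
e^{\varphi(x)}=[k]^{1/2}\prod_{u=1}^{a(x)-1/2}\frac{[k\pm u]}{[u]},\qquad
\Delta=\frac{\prod_{x<x'}[x,x']\prod_{y<y'}[y,y']}{\prod_{x,y}[x,y]} .
\]
The sign is $+$ outside $I_0$ and $-$ inside. In $\Delta$, the sites $x,x'$ range over $I_0\setminus J$ and $y,y'$ over $J\setminus I_0$.

\textbf{Bounds on $\varphi$.} For $u\le k/2$, we have $[k\pm u]\ge ck$ and $[u]\le u$. This gives the second bound. For the first, note that all the ratios $[k\pm u]/[u]$ in the product are at least $1$. Inside $I_0$, we have $a\le k/2$, and $[k-u]\ge2[u]$ for $u\le k/4$. Outside $I_0$, we have $a\le n/2$, and for $u\le n/8$,
\[
\frac{[k+u]}{[u]}-1=\frac{2\sin(\kappa/2)\cos(\kappa/2+\pi u/n)}{\sin(\pi u/n)}\ge\frac{ck}u .
\]
The logarithm of this ratio is then at least $ck/(k+u)$. Summing over $u$ gives $\varphi(x)\ge c_2w(a)$ in both cases.

\textbf{Bound on $\Delta$.} Let $b(x)=1+a(x)/M$. Set $D_{xy}=M$ if $x$ and $y$ are attached to the same edge, and $D_{xy}=k$ otherwise. With $\|x-y\|$ the distance on the circle, distinct sites satisfy
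\[
\frac{c\min(1,\|x-y\|/M)}{b(x)b(y)}\le\frac{[x,y]}{D_{xy}}\le b(x)b(y).
\]
The upper bound is the triangle inequality. The lower bound is clear for a common edge. For different edges, either $a(x),a(y)\le k/4$ and then $\|x-y\|\ge k/2$, or $k\le4Mb(x)b(y)$.

For fixed $x$, the product of $\min(1,\|x-y\|/M)$ over all $y\ne x$ is at least $(M!/M^M)^2\ge e^{-2M}$. Because $J$ is balanced, replacing every $[x,y]$ by $D_{xy}$ in $\Delta$ gives exactly $M^{-M}$. Each site occurs in fewer than $2M$ factors. Hence
\[
\log\Delta\ge-CM^2-2M\sum_{x\in J\triangle I_0}\log b(x),
\]
and we conclude with \eqref{eq:M2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Both sides depend only on the orbit of $J$, and the orbit of $I_0$ is trivial. We choose absolute constants $\eps_1,\eps_2,\eps$ in this order, and we then take $\eta$ from Lemma \ref{lem:far}.

\textbf{Case $\cE_*(J)\le\eps_2k^2$.} By \eqref{eq:M2} and Lemma \ref{lem:balance}(1), we may assume that $J$ is balanced with $M=M(J)\le C\sqrt{\eps_2}\,k$. Combining Lemmas \ref{lem:giambelli} and \ref{lem:sharp} with $\log M!\le M^2$ and \eqref{eq:M2}, we get
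\[
\log\frac{|\chi_J(Y_1)\chi_J(Y_2)|}{d(J)}\le\sum_{x\in J\triangle I_0}E(x),
\]
where $E(x)=\Psi_{Y_1}(a)+\Psi_{Y_2}(a)+C_0w_M(a)-\varphi(x)$ and $a=a(x)$.

Write $|Z'|=k^{\theta_1}$ and $|Z''|=k^{\theta_2}$, so that $\theta_1+\theta_2\le1+\log B/\log k$. Take $k\ge B^{24}$. For $a\le k/2$, the terms $a\log(k/a)$ in Lemmas \ref{lem:near} and \ref{lem:sharp} cancel, and $w_M(a)\le a$. What remains is
\[
E(x)\le a\Big(C_1-\frac1{24}\log\min\Big(a,\frac ka\Big)+2\log B\cdot\one_{a\le\sqrt k}\Big),
\]
with $C_1$ absolute. Choose $\eps_1\le1/2$ such that $\log(1/\eps_1)\ge24(C_1+1)$. Then $E(x)\le-a\le-w(a)$ whenever $a\le\eps_1k$, except for at most $C_B$ sites, at which $E(x)+w(a)\le C_B$.

For $a>\eps_1k$, we have $w(a)\ge\eps_1k/2$ and
\[
w_M(a)\le M\log\frac kM+\frac Mkw(a).
\]
So $C_0w_M(a)\le c_2w(a)/4$ if $\eps_2$ is small enough. By Lemma \ref{lem:far}, $\Psi_{Y_1}(a)+\Psi_{Y_2}(a)\le c_2w(a)/4$ if $\eps$ is small enough. Thus $E(x)\le-c_2w(a)/2$.

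Summing over $x$ gives $\sum_xE(x)\le C_B-c\,\cE(J)\le C_B-c\,\cE_*(J)$.

\textbf{Case $\cE_*(J)>\eps_2k^2$.} Rotate $J$ so that $\cE(J)=\cE_*(J)$. By Lemmas \ref{lem:giambelli} and \ref{lem:far},
\[
\log|\chi_J(Y_1)\chi_J(Y_2)|\le2k\log k+2\eps\big(\cE_*(J)+2k^2\big)\le\frac{c_1}2\,\cE_*(J),
\]
provided $\eps$ is small and $k$ is large. Lemma \ref{lem:crude} completes the proof.
\end{proof}

\section{Boundedly many particles}\label{sec:bounded}

In this section $k=N\ge2$ is fixed, and constants may depend on it.

\begin{lemma}\label{lem:fixed}
Let $\nu\in\Z^k$ be non-increasing and non-constant. For large $n$ and all $K$,
\[
|s_\nu(\xi(K))|\le(1-c_\nu\tau_K)\,s_\nu(\xi(I_0)).
\]
\end{lemma}
\begin{proof}
Let $\theta\in\mathbb R^k$ be the arguments of $\xi(K)$, and let $\beta$ be the largest angular distance between two of its points. Then $\tau_K\le1-|T_1(K)|/k\le\beta^2/2$.

We have $|s_\nu|^2=\sum\cos\langle\pi_1-\pi_2,\theta\rangle$, the sum being over pairs of weights of the representation $\nu$ of $U(k)$, with multiplicity. Every root is a difference of two weights. So $|s_\nu|^2\le(\dim\nu)^2-(1-\cos\beta)$, while $s_\nu(\xi(I_0))^2\ge(\dim\nu)^2-C_\nu n^{-2}$. This proves the claim if $\beta\ge A_\nu/n$, for a large constant $A_\nu$.

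Otherwise, choose the $\theta_a$ in an interval of length $\beta$. By symmetry,
\[
|s_\nu|^2=(\dim\nu)^2-c'_\nu\sum_{a<b}(\theta_a-\theta_b)^2+O_\nu(n^{-4}),\qquad c_\nu'>0 .
\]
The sum exceeds its value for $I_0$ by at least $(2\pi/n)^2$, unless $K$ is a rotation of $I_0$. In that last case $\tau_K=0$ and equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Assume $\bar\tau t\to\infty$, and cut the steps into three blocks of nearly equal lengths. Since $0\le\tau_K\le1$, the sum of the $\tau_{K_l}$ over each block tends to infinity in probability. We condition on the steps, and may assume that these three sums tend to infinity.

Let $Y_1,Y_2$ be independent with the laws of the first two blocks, and let $\Pi_J$ be the product of $\chi_J(K_l)/d(J)$ over the third block. By Lemma \ref{lem:fixed}, $\E s_\nu(\xi(Y_1))\to0$ for each non-constant $\nu$. By the Peter--Weyl theorem, $|V(\xi(Y_1))|$ then converges in law to the modulus of the Vandermonde determinant of a Haar unitary matrix, which is almost surely positive. The same holds for $Y_2$. So, outside an event of arbitrarily small probability, both moduli exceed a constant $v>0$, and $|\chi_J(Y_i)|\le k!/v$ for all $J$.

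By \eqref{eq:density} and Lemma \ref{lem:orbit}, the squared distance to $\mu_{S_t}$ of the convolution of $Y_1$, $Y_2$ and the third block is then at most
\[
Cv^{-4}\sum_{\text{orbits other than that of }I_0}\frac{|\Pi_J|^2}{d(J)^2}.
\]
Suppose $J$ has diameter $q$ on $\Z_n$. Each other particle is at distance at least $q/2$ from one of two extreme particles, so $d(J)\ge cq^{k-1}$. There are $O(q^{k-2})$ orbits of diameter $q$, and $|\Pi_J|\le1$. For each fixed $q$, Lemma \ref{lem:fixed} gives $\Pi_J\to0$. By dominated convergence, the sum tends to $0$. Averaging over the steps, we get $\cD(t)\le\cD^\circ(t)+o(1)$, which is the first assertion.

If $(S_t)$ has cutoff and $\bar\tau t^\circ_{1/4}\to\infty$, the first assertion gives cutoff for $P$. Conversely, assume that $P$ has cutoff, so that $\cD(2t_{1/4})\to0$. The eigenvalue of $P$ on $|T_1|^2-1$ is
\[
\frac{\E|T_1(K)|^2-1}{[k]^2-1}\ge1-C\bar\tau .
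\]
Hence $\cD(t)\ge\frac12(1-C\bar\tau)_+^t$. As $t_{1/4}\to\infty$, this forces $\bar\tau t_{1/4}\to\infty$. By the first assertion, $(S_t)$ then has cutoff at the same time as $P$.
\end{proof}

\end{document}
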